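\documentclass[a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newproof{pf}{Proof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1:}\ }

\begin{document}
\begin{frontmatter}
\title{The Singular Set of a Totally Lightlike Conformal Holonomy Reduction and the Zeroes of Twistor Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
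If the conformal holonomy of a pseudo-Riemannian manifold preserves a totally lightlike subspace of dimension $k$, then by a theorem of Lischewski the conformal class locally contains Ricci-isotropic Walker metrics away from a singular set. We extend this description to every point. The invariant subbundle is locally spanned by the scale tractors of $k$ densities, which define Walker metrics wherever they do not vanish. The only exception occurs in signature $(2,2)$, and we classify it. For $k\geq2$ we obtain an explicit normal form, governed by linear equations, along the most degenerate part of the singular set. It is exact if the structure is analytic or $k$ is maximal, and it holds for Taylor series in general. This classifies analytic twistor spinors near non-isolated zeroes in all signatures. The zero set is projectively flat outside signature $(2,2)$. An analytic metric is conformally flat if the zero set is a curve, or if it is discrete and the dimension is odd. Zero sets of dimension at least two occur for infinite-dimensional families of non-flat metrics.
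\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $(M,c)$ be a connected conformal manifold of signature $(p,q)$ and dimension $n=p+q\geq3$. If $M$ is spin and $g\in c$, a twistor spinor is a solution of
\[ \nabla^{S^g}_Y\varphi+\frac1n\,Y\cdot D^g\varphi=0\quad\text{for all }Y\in TM. \]
Such a spinor corresponds to a parallel spin tractor. The standard tractors which annihilate it form a totally lightlike, parallel subbundle $\cH$ of the tractor bundle $\cT$. Subbundles of this kind also arise whenever the conformal holonomy preserves a degenerate subspace.

Their geometry is understood on a dense set. Rank one leads to Ricci-flat metrics, and rank two was treated by Leistner and Nurowski \cite{leis,ln}. For arbitrary rank $k$, Lischewski \cite{l1,l2} proved that each point of some open, dense subset has a neighborhood with a metric $g\in c$ and a totally lightlike distribution $L$ of rank $k-1$ such that
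\begin{equation}\label{riw}
L\text{ is parallel for }\nabla^g\quad\text{and}\quad Ric^g(TM)\subset L.
\end{equation}
Conversely, every such \textit{Ricci-isotropic Walker metric} gives rise to a subbundle $\cH$. Later work, for instance \cite{alln}, also uses the result away from the singular set.

The zeroes of a twistor spinor always lie in the excluded set. They form a totally lightlike submanifold with a natural projective structure \cite{l1}. The metric near a zero has mainly been studied in Riemannian and Lorentzian signature. K\"uhnel and Rademacher \cite{kr} constructed Riemannian examples in every even dimension which are not conformally flat. In the Lorentzian case, Leitner \cite{lei1} described the geometry off the zero set and found a non-flat example of class $C^1$ \cite{lei2}. Frances \cite{fr} proved that every neighborhood of a Lorentzian zero contains a conformally flat open set, so that analytic Lorentzian examples are conformally flat. In signature $(2,2)$, examples come from projective surfaces \cite{hs,hsstz}. This suggests three questions:
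\begin{enumerate}
\item What is the singular set, and what replaces the Walker metrics on it?
\item Which conformal structures occur near a zero of a twistor spinor, and which projective structures occur on the zero set?
\item When does a zero force conformal flatness?
\end{enumerate}

Let $X$ be the canonical lightlike tractor and put
\[ \Sigma=\{X\in\cH^\perp\},\qquad Z=\{X\in\cH\}\subset\Sigma. \]
For a twistor spinor, $Z$ is the zero set. Theorem \ref{main} shows that $\Sigma$ is exactly the singular set, and gives an equivalence which also holds on $\Sigma$. Near every point, $\cH$ is spanned by the scale tractors of densities $u^0,\dots,u^{k-1}$, and each nontrivial linear combination of them defines a metric satisfying \eqref{riw} off its zeroes. At points of $\Sigma$ the span of these densities is unique. The statement fails precisely at the points near which $Z$ is not projectively flat. Such points exist only if $(n,k)=(4,3)$.

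Our second result, Theorem \ref{nf}, determines the conformal structure near $Z$ for $k\geq2$ and $(n,k)\neq(4,3)$. It is the structure induced on the projectivized cone $2u\cdot v+\la x,x\ra=0$ by
\[ 2\,du^i dv_i+\la dx,dx\ra+F_{ij}\,du^i du^j, \]
where $F$ is symmetric, homogeneous of degree zero, and solves the linear equations
\[ F_{ij}u^j=0,\qquad \Big(u^l\frac{\partial}{\partial v_i}-u^i\frac{\partial}{\partial v_l}\Big)F_{ij}=0. \]
Every solution occurs, and $F$ is unique up to a finite-dimensional group. The normal form is exact if $c$ is analytic, or if $c$ is smooth and $k=\min(p,q)+1$. The case $(n,k)=(4,3)$ is classified in Proposition \ref{split}.

Theorem \ref{tw} applies this to a twistor spinor whose zero set has dimension $d$. An analytic metric is conformally flat if $d=1$, or if $d=0$ and $n$ is odd. For $d=1$ this extends Frances' theorem to all signatures. For each $2\leq d\leq\min(p,q)$ there is an infinite-dimensional family of non-flat analytic germs. We also give smooth Lorentzian examples which are not conformally flat in any neighborhood of a zero.

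Two cases remain without an exact normal form. For smooth structures with $2\leq k\leq\min(p,q)$ we prove the normal form only for Taylor series. For $k=1$ and even $n$, where the examples of \cite{kr} occur, we do not go beyond the Ricci-flat description.

Section 2 collects the facts we need about tractors and Walker metrics and constructs a gauge near $\Sigma$. Section 3 proves the equivalence at all points, and Section 4 the normal form. Twistor spinors are discussed in Section 5 and signature $(2,2)$ in Section 6.

\section{Tractors and associated objects}
\subsection{Standard tractors and Walker metrics}
We use the conventions of \cite{l1}; see also \cite{beg}. A metric $g\in c$ splits $\cT$ as $\R\oplus TM\oplus\R$, with quadratic form $2\alpha\beta+g(Y,Y)$ on triples $(\alpha,Y,\beta)$. The connection and its curvature are
\begin{equation}\label{conn}
\begin{aligned}
\nabla_{Y'}(\alpha,Y,\beta)&=\big(Y'\alpha+K(Y',Y),\ \nabla^g_{Y'}Y+\alpha Y'-\beta K(Y'),\ Y'\beta-g(Y',Y)\big),\\
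\Omega(Y_1,Y_2)(\alpha,Y,\beta)&=\big(C(Y_1,Y_2)Y,\ W(Y_1,Y_2)Y-\beta C(Y_1,Y_2)^\sharp,\ 0\big).
\end{aligned}
\end{equation}
Here $K=\frac1{n-2}\big(\frac{scal}{2(n-1)}g-Ric\big)$, $C=d^\nabla K$, and $W$ is the Weyl tensor. We put $s_+=(0,0,1)$.

We pull $\cT$ back to the ray bundle $\cG$ of $c$. Let $E_0$ generate the dilations of $\cG$, normalized so that the tautological tensor $\bg$ has degree two. The tractor $X$ is homogeneous of degree one and equals $(1,0,0)$ along the section $g$. The form $\theta=\nabla X$ is an isomorphism $T\cG\to X^\perp$, and
\[ \theta(E_0)=X,\qquad \la\theta,\theta\ra=\bg,\qquad \Omega X=0. \]
A \textit{density} is a function $u$ on $\cG$ which is homogeneous of degree one. It defines the metric $g_u=u^{-2}\bg$ on $\{u\neq0\}$ and the \textit{scale tractor}
\[ Du=\big(\tfrac1n(u\operatorname{tr}K-\Delta u),\ \operatorname{grad}u,\ u\big),\qquad \Delta=\operatorname{tr}\nabla^2. \]
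Call a section $h$ of $\cT$ \textit{special} if $\la X,\nabla h\ra=0$. Equivalently, $u=\la X,h\ra$ satisfies $du=\la\theta,h\ra$. Every scale tractor is special.

From now on $\cH\subset\cT$ is totally lightlike and parallel of rank $k\geq1$, and
\[ r=k-1,\qquad m=n-2r=\operatorname{rk}\cH^\perp/\cH. \]
On $M\setminus\Sigma$, the bundles $\cH\cap X^\perp$ and $\cH^\perp\cap X^\perp$ project to a totally lightlike distribution $L$ of rank $r$ and to $L^\perp$. A metric in $c$ is \textit{adapted} if $s_+\in\cH$. The next lemma is essentially contained in \cite{l1,l2,ln}. We include a proof because we need it on all of $M\setminus\Sigma$.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item If $(g,L)$ satisfies \eqref{riw}, then $\cH=L\oplus\R s_+$ is totally lightlike and parallel. It contains $Dw$ whenever $\operatorname{grad}w\in L$. As bundles with connection, $\cH^\perp/\cH\cong L^\perp/L$ and $\Lambda^k\cH\cong\Lambda^rL$.
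\item If $h$ is a special section of $\cH$ and $u=\la X,h\ra$, then $h=Du$. On $\{u\neq0\}$ the metric $g_u$ is adapted and satisfies \eqref{riw}.
\item Near each point of $M\setminus\Sigma$ there is a frame of special sections of $\cH$.
\item On $M\setminus\Sigma$ we have $\Omega(L,L^\perp)=0$. The curvature of $\cH^\perp/\cH$ vanishes at every point where $\Omega(L^\perp,L^\perp)=0$.
\end{enumerate}
\end{Lemma}
\begin{pf}
(1) A symmetric tensor with image in $L$ lies in $S^2L$ and is trace-free. This applies to $Ric$, hence to $K$, and to the Hessian of $w$. The claims now follow from \eqref{conn}.

(2) Where $u\neq0$ we may assume $u>0$ and use $g_u$. Since $h$ is special and lightlike, $h=s_+$. Hence $\cH=L\oplus\R s_+$, and \eqref{conn} shows that $L$ is parallel and $K(TM)\subset L$. This gives \eqref{riw} and $Du=s_+$. On an open set where $u=0$, the section $h$ is orthogonal to $X^\perp$, so $h\in\R X\cap\cH$. The set $Z$ is nowhere dense because $\nabla X$ spans $X^\perp$, so $h=0$ there. By continuity $h=Du$ everywhere.

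(3) Off $\Sigma$, the form $\theta$ modulo $\cH^\perp$ has rank $k$. Its kernel is dilation invariant, does not contain $E_0$, and is integrable because $d^\nabla\theta=\Omega X=0$. So it has $k$ independent local first integrals $u^i$ of degree one. Define $h^i\in\Gamma(\cH)$ by $du^i=\la\theta,h^i\ra$.

(4) In an adapted metric, $K$ and $\nabla K$ have values in $S^2L$. For $Y,Y'\in L^\perp$ this gives $C(Y,Y')=0$ and $W(Y,Y')=R(Y,Y')$. Moreover $g(R(Y,Y')\cdot,\cdot)=g(R(\cdot,\cdot)Y,Y')$. The right side vanishes for $Y\in L$, and in general it is the curvature of $L^\perp/L$.\qed
\end{pf}

Latin indices $i,j,l$ run from $0$ to $r$, Greek indices run from $1$ to $r$, and repeated indices are summed.

\begin{Lemma}\label{walker}
Let $g=2\,dU^\alpha dV_\alpha+\la dy,dy\ra+F_{\alpha\beta}\,dU^\alpha dU^\beta$, where $\la\cdot,\cdot\ra$ is a constant scalar product and $F$ is symmetric. Put $f_\alpha=\partial F_{\alpha\beta}/\partial V_\beta$. Then $L=\operatorname{span}(\partial_{V_\alpha})$ is parallel, the fields $\partial_{y^a}$ are parallel modulo $L$, and
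\[ \nabla(dU^1\wedge\dots\wedge dU^r)=\tfrac12f_\alpha dU^\alpha\otimes dU^1\wedge\dots\wedge dU^r,\qquad Ric(Y,\cdot)=\tfrac12(Yf_\alpha)\,dU^\alpha \]
for $Y\in L^\perp$. Thus \eqref{riw} holds if and only if the $f_\alpha$ depend only on $U$.
\end{Lemma}
\begin{pf}
The only Christoffel symbols with a lower index $Y\in\{\partial_V,\partial_y\}$ are $\Gamma^{V_\beta}_{YU^\alpha}=\frac12YF_{\alpha\beta}$. The only ones with an upper index $U$ are $\Gamma^{U^\gamma}_{U^\alpha U^\beta}=-\frac12\partial F_{\alpha\beta}/\partial V_\gamma$. As $\det g$ is constant, $Ric_{ab}=\partial_c\Gamma^c_{ab}-\Gamma^c_{ad}\Gamma^d_{bc}$. The formulas follow.\qed
\end{pf}

\subsection{A gauge near the singular set}
Write $\V=\R^{p+1,q+1}=H\oplus S\oplus H^*$, with $\dim H=k$ and $\dim S=m$. Its points are $\xi=(v,x,u)$, and $\la\xi,\xi\ra=2u\cdot v+\la x,x\ra$. Let $\cC$ be the light cone and $Q\subset O(\V)$ the stabilizer of $H$, with Lie algebra $\mathfrak q$.

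Let $z\in\Sigma$ and fix a point of $\cG$ above it. By Witt's theorem there is an isometry $f_0:\V\to\cT_z$ with $f_0(H)=\cH_z$ for which $\xi_0=f_0^{-1}X$ is as follows.
\begin{itemize}
\item[(I)] If $z\notin Z$, write $\la x,x\ra=2x^+x^-+\la x',x'\ra$. Then $\xi_0$ has $x^+=1$ and all other coordinates zero. We put $N=\cC\cap\{x^+=1\}$, with coordinates $(v,x',u)$, and $\delta_t(v,x',u)=(v,x',t^2u)$.
\item[(II)] If $z\in Z$, then $\xi_0$ has $v_0=1$ and all other coordinates zero. We put $N=\cC\cap\{v_0=1\}$, with coordinates $(v_\alpha,x,u^\alpha)$, and $\delta_t(v,x,u)=(v,tx,t^2u)$. Here $u^0=-u^\alpha v_\alpha-\frac12\la x,x\ra$.
\end{itemize}
We shrink $N$ to a small coordinate ball around $\xi_0$. Let $E=\frac{d}{dt}\delta_t|_{t=1}$, $\pi=\delta_0$ and $N_0=\pi(N)$. Let $E'$ be the radial field of the coordinates on $N_0$. All these objects extend homogeneously to the cone over $N$. In both cases $Eu=2u$.

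The following gauge is a weighted variant of the normal coordinates which underlie the curved orbit decomposition of \cite{cgh}.

\begin{Lemma}\label{gauge}
Near $z$ one can identify $\cG$ with the cone over $N$, and trivialize $(\cT,\cH)$ as $(\V,H)$, in such a way that $X=\xi$ and the connection form $\omega\in\Omega^1(N,\mathfrak q)$ satisfies
\[ \omega(E)=0,\qquad \omega|_{N_0}(E')=0. \]
These data are analytic if $c$ is analytic.
\end{Lemma}
\begin{pf}
Let $\mathcal F\to\cG$ be the bundle of isometries $f:\V\to\cT$ with $f(H)=\cH$. On the horizontal subspaces, the map $\mathcal F\to\cC$, $f\mapsto f^{-1}X$, has differential $f^{-1}\theta$. This is an isomorphism onto $T\cC$. So short curves in $\cC$ have unique horizontal lifts, which depend smoothly, or analytically, on parameters.

Given $\xi\in N$, start at $f_0$ and lift the coordinate segment in $N_0$ from $\xi_0$ to $\pi(\xi)$. Then lift the curve $t\mapsto\delta_t\xi$, $0\leq t\leq1$. The endpoint defines a map $N\to\mathcal F$ along which $f^{-1}X=\xi$. The pulled back connection form $\omega$ vanishes on $E$ and, along $N_0$, on $E'$.

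Differentiating $\omega(E)=0$ shows that along $N_0$ the form $\omega$ kills the coordinate directions normal to $N_0$. Likewise $\omega$ kills $T_{\xi_0}N_0$. So $\theta=d\xi+\omega\xi$ equals $d\xi$ at $\xi_0$, and $N$ maps onto a local section of $\cG$.\qed
\end{pf}

In this gauge $\Omega\xi=0$, $\Sigma=\{u=0\}$ and $Z=\{u=0,\,x=0\}$. We denote the blocks $H^*\to H^*$, $H^*\to S$ and $S\to S$ of $\omega$ by $A$, $B$ and $\Gamma$, and those of $\Omega$ by $\Omega_A$, $\Omega_B$ and $\Omega_\Gamma$. Thus $A$ is the connection form of $\cH^*$, and $\Gamma$ is that of $\cH^\perp/\cH$. The gauge conditions give
\begin{equation}\label{rad}
\Lie_E\omega=\iota_E\Omega,\qquad \pi^*\Omega=0\ \Rightarrow\ \pi^*\omega=0,
\end{equation}
and the same implication holds for $\Omega_A$ and $A$. If $\rho$ is a form with $\Lie_E\rho=w\rho$ for a constant $w$, then every form $\gamma$ satisfies
\begin{equation}\label{star}
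\gamma\wedge\rho=0\ \Rightarrow\ \pi^*\gamma\wedge\rho=0,\qquad
\Lie_E\gamma\wedge\rho=0\ \Rightarrow\ \gamma\wedge\rho=\pi^*\gamma\wedge\rho.
\end{equation}
For the first implication, let $t\to0$ in $\delta_t^*\gamma\wedge\rho=t^{-w}\delta_t^*(\gamma\wedge\rho)$. For the second, the same identity for $\Lie_E\gamma$ shows that $\delta_t^*\gamma\wedge\rho$ is independent of $t$. Both \eqref{rad} and \eqref{star} also hold for formal power series at $\xi_0$.

\section{Totally lightlike, holonomy-invariant subspaces at every point}
A \textit{Walker system} of rank $k$ is a $k$-dimensional vector space $\cU$ of densities such that, for each nonzero $u\in\cU$,
\begin{itemize}
\item $Du$ has no zeroes, and
\item on $\{u\neq0\}$, the metric $g_u$ satisfies \eqref{riw} with $L$ spanned by the gradients of the functions $w/u$, $w\in\cU$.
\end{itemize}
For $k=1$ this is the familiar notion of an almost Ricci-flat scale.

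\begin{thm}\label{main}
If $\cU$ is a Walker system of rank $k$, then $D\cU$ spans a totally lightlike, parallel subbundle of rank $k$. Conversely, let $\cH$ be such a subbundle.
\begin{enumerate}
\item If nonempty, $\Sigma\setminus Z$ is a submanifold of codimension $k$, and $Z$ is a totally lightlike, totally geodesic submanifold of dimension $k-1$. The induced projective structure on $Z$ is flat unless $(n,k)=(4,3)$.
\item Near a point $z\in M$, the bundle $\cH$ is spanned by $D\cU$ for a Walker system $\cU$, except precisely when $z\in Z$ and $Z$ is not projectively flat near $z$.
\item The common zero set of $\cU$ is $\Sigma$. A point has a neighborhood with an adapted metric if and only if it is not in $\Sigma$.
\item If $z\in\Sigma$ and $\cU$ exists, then every germ at $z$ of a density $w$ with $Dw\in\cH$ belongs to $\cU$. In particular, $\cU$ is unique near $z$.
\end{enumerate}
\end{thm}
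\begin{pf}
\step1 Let $\cU$ be a Walker system and $0\neq u\in\cU$. The set $\{u\neq0\}$ is dense since $Du\neq0$. On this set $D\cU$ spans $L\oplus\R s_+$, by Lemma \ref{basic}(1). By continuity the span is totally lightlike and parallel everywhere.

Conversely, by Lemma \ref{basic}(2), every frame of special sections of $\cH$ comes from a Walker system. So Lemma \ref{basic}(3) proves (2) off $\Sigma$. It also proves (3), because $\la X,Du\ra=u$ and $\la X,s_+\ra\neq0$. From now on let $z\in\Sigma$ and use Lemma \ref{gauge}.

\step2 The dimensions in (1) can be read off from the gauge. Differentiating $X\in\cH$ along $Z$ gives $\cH|_Z=\R X\oplus TZ$. By \eqref{conn}, $Z$ is totally lightlike and totally geodesic.

The identity $\Omega\xi=0$ gives $\Omega_Au=0$, and therefore $(\pi^*\Omega_A)u=0$. If $m>0$, the values of $u$ on each fibre of $\pi$ span $H^*$, so $\pi^*\Omega_A=0$. If $m=0$, we are in case (II), $r=n/2\geq2$, and these values span the annihilator of $v$.

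In all cases the curvature of $\cH|_Z$ therefore has the form $\kappa(Y,Y',h)X$. By \eqref{conn} this means that
\[ R(Y,Y')Y''=K(Y,Y'')Y'-K(Y',Y'')Y\qquad\text{on }Z, \]
and $\kappa$ is, up to sign, the projective Cotton tensor. So for $r\geq2$, $Z$ is projectively flat if and only if $\kappa=0$. Modulo $X$, the Bianchi identity says that the cyclic sum of $\kappa(Y,Y',h)Y''$ vanishes. This forces $\kappa=0$ if $r\geq3$. The only remaining case is $m=0$, $r=2$, which proves (1).

\step3 Apart from the exception in (2), we now know that $\pi^*\Omega_A=0$, so $\pi^*A=0$. Since $(\Lie_EA)u=(\iota_E\Omega_A)u=0$, \eqref{star} gives
\begin{equation}\label{Au}
Au=(\pi^*A)u=0.
\end{equation}
Thus the $H^*$-component of $\theta$ is $du$. The constant frame $h^i=\partial/\partial v_i$ of $\cH$ therefore satisfies $du^i=\la\theta,h^i\ra$. It is special, and the $u^i$ span a Walker system.

\step4 Let $h$ be any special section of $\cH$ near $z$. We claim that $h$ is parallel along $N_0$. We have $u\cdot\nabla h=0$, hence $u\cdot\pi^*\nabla h=0$, which proves the claim if $m>0$. If $m=0$, it gives $\nabla h=\lambda X$ along $Z$ for a $1$-form $\lambda$. The curvature of $\cH|_Z$ has values in $\R X$, so $\lambda\wedge\nabla X\equiv0$ modulo $X$. As $r\geq2$, this implies $\lambda=0$.

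Consequently, a special frame near $z\in Z$ forces $\kappa=0$, which completes (2). For (4), apply the claim to $h=Dw$. Since $\pi^*A=0$, the vector $\pi^*h\in H$ is constant. Moreover $Ew=\la\theta(E),h\ra=2w$. Hence $w=t^{-2}\delta_t^*w=u\cdot\delta_t^*h$, and $t\to0$ gives $w=u\cdot\pi^*h\in\cU$.\qed
\end{pf}

\section{A normal form along $Z$}
We use the coordinates of case (II). The vector fields
\[ \partial^{li}=u^l\frac{\partial}{\partial v_i}-u^i\frac{\partial}{\partial v_l} \]
are tangent to $\cC$. Consider functions $F_{ij}$ on $\cC$ near the ray of $\xi_0$, homogeneous of degree zero, such that
\begin{equation}\label{F}
F_{ij}=F_{ji},\qquad F_{ij}u^j=0,\qquad \partial^{li}F_{ij}=0.
\end{equation}
To them we associate the tensor
\begin{equation}\label{gF}
\bg_F=2\,du^idv_i+\la dx,dx\ra+F_{ij}\,du^idu^j\qquad\text{on }\cC.
\end{equation}
The group $Q$ maps such data to data of the same kind. The last equation in \eqref{F} is a homogeneous analogue of the divergence condition in Kath's normal form for parallel pure spinors, which is recalled in \cite{l1}.

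\begin{thm}\label{nf}
Let $k\geq2$.
\begin{enumerate}
\item For each smooth solution of \eqref{F}, $\bg_F$ defines a conformal structure $c_F$ near $z=[\xi_0]$. The $u^i$ span a Walker system, and $z\in Z$. The bundles $\Lambda^k\cH$ and $\cH^\perp/\cH$ are flat.
\item Conversely, let $(M,c,\cH)$ be given with $(n,k)\neq(4,3)$, and let $z\in Z$. If $c$ is analytic, then near $z$ it has the form in (1) with analytic $F$. If $k=\min(p,q)+1$, it has this form with smooth $F$. In general, \eqref{F} and \eqref{gF} hold in suitable coordinates as identities of Taylor series at $z$.
\item Two presentations of the form (1) of the same germ $(c,\cH)$ differ by an element of $Q$. In particular, $c_F$ is conformally flat near $z$ only if $F=0$ near $z$.
\end{enumerate}
\end{thm}

We first prove two lemmas. In both of them $(n,k)\neq(4,3)$, $z\in Z$, and we work in the gauge of Lemma \ref{gauge}, where \eqref{Au} holds. The leaves of $L^\perp$ are then the components of the level sets of $[u]\in\R P^r$. Put
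\[ \Upsilon=du^0\wedge\dots\wedge du^r. \]
Off $\Sigma$, the conditions $\Omega(L^\perp,L^\perp)=0$ and $\Omega\wedge\Upsilon=0$ are equivalent.

\begin{Lemma}\label{cones}
If $k\geq2$, then $\Omega(L^\perp,L^\perp)=0$ on an open subset of $M\setminus\Sigma$ whose closure contains $Z$. Hence $\Omega\wedge\Upsilon$ and $\Omega_\Gamma$ vanish to infinite order along $Z$.
\end{Lemma}
\begin{pf}
Fix $g\in c$ and a small convex neighborhood of $z$. Let $z'\in Z$, let $w\in T_{z'}M\setminus(T_{z'}Z)^\perp$ be small and lightlike, and put $\gamma(t)=\exp_{z'}(tw)$. Such $w$ exist since $\dim Z\geq1$.

By \eqref{conn}, the plane $\Pi$ spanned by $X$ and $(0,\gamma',0)$ is parallel along $\gamma$. Its parallel section $\zeta$ with $\zeta(0)=X$ lies in $\cH$, and $\Pi\cap\cH^\perp=\R\zeta$ by the choice of $w$. For $0<t\leq1$, $\zeta$ is not a multiple of $X$. Hence $\gamma(t)\notin\Sigma$ and $\gamma'(t)\in L$. So $[u]$ is constant along $\gamma$ and equals $[du(w)]$. Since $du^i(w)=\la\theta(w),h^i\ra$, this value depends only on $g(w,\cdot)|_{T_{z'}Z}$.

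The small lightlike vectors for which this restriction is a given nonzero covector form a manifold $\mathcal W$ of dimension $n-r-1$. The map $\Psi(t,w)=\exp_{z'}(tw)$ immerses $(0,1]\times\mathcal W$ into a level set of $[u]$, and both have dimension $n-r$. Since $\partial_t\Psi\in L$, Lemma \ref{basic}(4) gives $\iota_{\partial_t}\Psi^*\Omega=0$. By the Bianchi identity, $\Psi^*\Omega$ is then parallel in $t$. It vanishes at $t=0$ because $\Psi(0,\cdot)$ is constant. Thus $\Omega(L^\perp,L^\perp)=0$ at $\exp_{z'}(w)$.

Let $\sigma$ be the signed squared geodesic distance. The points $y=\exp_{z'}(w)$ just considered are those for which the function $\sigma(\cdot,y)|_Z$ has a regular zero. By the implicit function theorem they form an open set, and it accumulates at $z$. The last assertion follows from Lemma \ref{basic}(4).\qed
\end{pf}

For the next lemma we use Aronszajn's theorem \cite{ar} in the following form. Let $\mathsf w$ be a smooth vector-valued function on a connected Riemannian manifold which locally satisfies $|\Delta\mathsf w|\leq a(|\nabla\mathsf w|+|\mathsf w|)$ for some constant $a$. If $\mathsf w$ vanishes to infinite order at a point, then $\mathsf w=0$.

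\begin{Lemma}\label{ucp}
Let $k\geq1$ and let $S$ be definite. If $\Omega\wedge\Upsilon$ vanishes to infinite order along $Z$, then it vanishes near $z$.
\end{Lemma}
\begin{pf}
For $m\leq1$ this follows from Lemma \ref{basic}(4). Let $m\geq2$. We may assume that $S$ is positive definite.

\step1 Let $\hat g$ be an adapted metric. Choose a Witt frame consisting of a frame $\ell_\alpha$ of $L$, a dual lightlike frame $\bar\ell^\alpha$, and an orthonormal frame $e_a$ of their orthogonal complement. Put $\Phi=\Omega(\ell_\alpha,\bar\ell^\alpha)$. This depends only on $\hat g$, since $\Omega(L,L^\perp)=0$.

The divergence of $\Omega$, evaluated on a vector $Y$, is a linear expression in the $2$-form $C(\cdot,\cdot)Y$ and in the Bach tensor contracted with $Y$; see \cite{gss}. Both vanish for $Y\in L^\perp$, because $K\in S^2L$ and $W(L,L^\perp)=0$. Moreover $(\nabla\Omega)(L,L^\perp)=0$. The Bianchi identity therefore gives
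\[ \sum_a(\nabla_{e_a}\Omega)(e_a,Y)=-(\nabla_{\ell_\alpha}\Omega)(\bar\ell^\alpha,Y)=\nabla_Y\Phi\qquad(Y\in L^\perp). \]
Let $P$ be a leaf of $L^\perp$ and $P'\subset P$ an $m$-dimensional transversal to $L$. The metric $\hat g$ is Riemannian on $P'$, and its Levi-Civita connection is that of $L^\perp/L$. So the restriction of $\Omega$ to $P'$ satisfies the elliptic system
\begin{equation}\label{ell}
(d^\nabla\delta^\nabla+\delta^\nabla d^\nabla)\Omega=-[\Omega,\Phi].
\end{equation}
Also, $\Omega|_P$ is invariant along $L$ by the Bianchi identity. By Aronszajn's theorem, if $\Omega$ restricts to zero on one transversal, then $\Omega|_P=0$.

\step2 Take $\xi_1=(v,x_1,u_1)\in N$ with $x_1\neq0$. Such points are dense. Put $b=u_1/(u_1\cdot v)$ and $\lambda=-\frac12|x|^2$, and consider
\[ P'=\{(v,x,\lambda b):x\text{ small}\}. \]
It contains $\delta_t\xi_1$ for small $t$, and $P'\setminus\{x=0\}$ lies in the leaf $P$ through $\xi_1$. On $P'$ we have $\omega=O(|x|)$, by the proof of Lemma \ref{gauge}. Hence $g=\la\theta,\theta\ra=|dx|^2+O(|x|^2)$ on $P'$, and $P'$ is transversal to $L$.

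For this fixed $v$, the density $u\cdot v\in\cU$ equals $\lambda$ on $P'$. We take $\hat g$ to be its metric. In the coordinates $y=x/\lambda$ on $P'$ we have
\[ \hat g=|dy|^2+O(|y|^{-2}),\qquad\omega=O(|y|^{-3}),\qquad\Phi=O(\lambda^2)=O(|y|^{-4}). \]
In the first two estimates each derivative gains a factor $|y|^{-1}$. By \eqref{ell}, the vector $\mathsf w$ of components of $\Omega|_{P'}$ in these coordinates satisfies
\[ |\Delta_{\hat g}\mathsf w|\leq a\big(|y|^{-3}|\partial_y\mathsf w|+|y|^{-4}|\mathsf w|\big). \]
Write $\mathsf w=|\lambda|^{(m-2)/2}\tilde{\mathsf w}$. The covariance of the conformal Laplacian turns this into
\[ |\Delta_g\tilde{\mathsf w}|\leq a'\big(|\partial_x\tilde{\mathsf w}|+|\tilde{\mathsf w}|\big). \]
On $P'$ the form $\Upsilon$ has norm bounded below by a multiple of $|x|$. So the hypothesis implies that $\Omega|_{P'}$, and with it $\tilde{\mathsf w}$, vanishes to infinite order at $x=0$. Hence $\tilde{\mathsf w}=0$, and Step 1 gives $\Omega|_P=0$.\qed
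\end{pf}

\noindent\textsc{Proof of Theorem \ref{nf}.}
\step1 We prove (1). The tensor $\bg_F$ has degree two and annihilates $E_0$. Differentiating $F_{\alpha j}u^j=0$ gives $F_{\alpha\beta}(\xi_0)=0$. As $du^0=0$ on $N$ at $\xi_0$, the induced metric at $z$ is $2du^\alpha dv_\alpha+\la dx,dx\ra$, which is nondegenerate.

On $\{u^0\neq0\}$ use the coordinates
\begin{equation}\label{UV}
U^\alpha=u^\alpha/u^0,\qquad y=x/u^0,\qquad V_\alpha=v_\alpha/u^0.
\end{equation}
Then $(u^0)^{-2}\bg_F$ is the metric of Lemma \ref{walker}, and $f_\alpha=\partial^{0i}F_{i\alpha}=0$. By Lemma \ref{basic}(1), the $Du^i$ span a totally lightlike, parallel bundle there, and $\Lambda^k\cH$ and $\cH^\perp/\cH$ are flat.

At $z$ the $du^\alpha$ are independent, $u^0=0$, $du^0=0$ and $\Delta u^0=-n$. So $Du^0=X$ at $z$, and the $Du^i$ are independent near $z$. Now (1) follows by continuity and Lemma \ref{basic}(2).

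\step2 For (2), let $\cO$ be the ring of analytic germs, smooth germs or formal power series at $\xi_0\in N$, according to the three assertions. The condition $k=\min(p,q)+1$ means that $S$ is definite. By Lemmas \ref{cones}, \ref{ucp} and \ref{basic}(4), in each case
\[ \Omega\wedge\Upsilon=0\quad\text{and}\quad\Omega_\Gamma=0\quad\text{over }\cO. \]
On the cone,
\begin{equation}\label{du0}
-v_0\,du^0\equiv u^0dv_0+u^\alpha dv_\alpha+\la x,dx\ra\quad\text{modulo }du^1,\dots,du^r.
\end{equation}
We have $\Lie_E\Upsilon=2k\Upsilon$, so $\pi^*\Omega\wedge\Upsilon=0$ by \eqref{star}. If $m>0$, the terms containing $dx$ give $\pi^*\Omega=0$. If $m=0$, we get $\pi^*\Omega\wedge dv_\alpha=0$ for all $\alpha$, and again $\pi^*\Omega=0$ since $r\geq3$. Therefore $\pi^*\omega=0$.

Next, $\iota_{E-2E_0}\Upsilon=0$ and $\iota_{E_0}\Omega=0$ imply $\iota_E\Omega\wedge\Upsilon=0$. By \eqref{rad} and \eqref{star},
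\[ \omega\wedge\Upsilon=0. \]
In the same way $\Omega_\Gamma=0$ gives $\Gamma=0$. The $S$-component of $\Omega\xi=0$ then reads $\Omega_Bu=0$, which gives $Bu=0$. Together with \eqref{Au}, this shows that $\omega\xi$ has values in $H$.

\step3 Every $1$-form $\gamma$ with $\gamma\wedge\Upsilon=0$ is a unique combination of the $du^i$. To see this, let $t^a$ denote the $r+m\geq2$ coordinates $(u^\alpha,x)$. In each of the three rings, relations $\gamma_at^b=\gamma_bt^a$ imply $\gamma_a=\phi\,t^a$ for some $\phi$. Apply this to the coefficients of $\gamma$ modulo the $du^\alpha$, and use \eqref{du0}. The coefficient of $dv_0$ is then $\phi u^0$, because $u^1$ is not a zero divisor. Uniqueness holds since $\Upsilon$ has a coefficient which is not a zero divisor.

So we can write $(\omega\xi)_i=G_{ij}du^j$, with $G$ homogeneous of degree zero. From $\omega(E_0)=0$ we get $G_{ij}u^j=0$, and from $\la\xi,\omega\xi\ra=0$ we get $u^iG_{ij}=0$. Hence
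\[ \bg=\la d\xi+\omega\xi,\,d\xi+\omega\xi\ra=\bg_F,\qquad F_{ij}=G_{ij}+G_{ji},\qquad F_{ij}u^j=0. \]

\step4 The metric $g_{u^0}$ satisfies \eqref{riw}. In the coordinates \eqref{UV} we have $E=-y\,\partial_y-2V\partial_V\in L^\perp$. So Lemma \ref{walker} gives $Ef_\alpha=0$ for $f_\alpha=\partial^{0i}F_{i\alpha}\in\cO$. This also applies to formal series, since the change \eqref{UV} is birational and Lemma \ref{walker} is an algebraic identity, valid over $\cO[1/u^0]$.

Therefore $f_\alpha=\pi^*f_\alpha$, and this is zero because $\partial^{0i}$ vanishes on $Z$. The other equations in \eqref{F} follow from $F_{ij}u^j=0$ and $u^0\partial^{li}=u^l\partial^{0i}-u^i\partial^{0l}$. This proves (2).

\step5 Let $(\xi,F)$ and $(\xi',F')$ be two presentations. By Theorem \ref{main}(4), after applying an element of $Q$ we have $u'=u$.

In the metric $g_{u^0}$ we have $Dx^a=(0,\operatorname{grad}y^a,y^a)$. So the $Dx^a$ represent a parallel frame of $\cH^\perp/\cH$, and so do the $Dx'^a$. After a constant orthogonal transformation, $D(x'^a-x^a)\in\cH$, that is, $x'^a-x^a\in\cU$. Another element of $Q$ achieves $x'=x$.

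For $w_i=v_i'-v_i$ we now have $2\,du^idw_i=(F_{ij}-F'_{ij})du^idu^j$. Hence $dw_i\wedge\Upsilon=0$. By Step 3, $dw_i=\la\theta,h\ra$ for a section $h$ of $\cH$. This section is special, so $w_i=c_{ij}u^j$ with constants $c_{ij}$. Both charts take values in $\cC$, so $u^iw_i=0$ and $(c_{ij})$ is skew. The map $v\mapsto v+cu$ therefore belongs to $Q$. Finally, a conformally flat germ has a presentation with $F=0$.\qed

\section{The zeroes of a twistor spinor}
Let $\varphi\neq0$ be a complex twistor spinor, $\psi$ its parallel spin tractor, and $\cH$ the kernel of $\psi$ under Clifford multiplication by real tractors. Real spinors are included by complexification. In a metric $g$, the components of $\psi$ are $\varphi$ and $-\frac1nD^g\varphi$. As shown in \cite{l1}, $\varphi$ vanishes where $X\cdot\psi=0$, and $\varphi$ is parallel for $g$ exactly when $s_+\cdot\psi=0$.

Thus $Z$ is the zero set of $\varphi$. If $\cH\neq0$, Theorem \ref{main} shows that $\varphi$ can be rescaled to a parallel spinor near a point if and only if the point is not in $\Sigma$. Near a zero, $\Sigma$ is larger than $Z$ exactly when $S$ is indefinite.

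The spinors of $\V$ annihilated by $H$ form a spinor module $\Delta_S$ for $S$, of complex dimension $2^{[m/2]}$.

\begin{thm}\label{tw}
Let $\varphi$ be a nontrivial twistor spinor with nonempty zero set $Z$ of dimension $d$.
\begin{enumerate}
\item The projective structure of $Z$ is flat unless $p=q=d=2$.
\item Let $d\geq1$ and $(n,d)\neq(4,2)$. Suppose that $c$ is analytic or that $d=\min(p,q)$. Then near each zero $c=c_F$, and $\psi$ is determined by a spinor $\chi\in\Delta_S$ with trivial kernel in $S$. Every such pair $(F,\chi)$ occurs. Near each zero there are at least $2^{[n/2]-d}$ independent twistor spinors which vanish on $Z$.
\item If $d=1$, or if $d=0$ and $n$ is odd, then the tractor curvature vanishes to infinite order along $Z$. Hence $c$ is conformally flat if it is analytic or Riemannian.
\end{enumerate}
\end{thm}
\begin{pf}
Part (1) is contained in Theorem \ref{main}, with $k=d+1$.

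For (2), apply Theorem \ref{nf}. The local holonomy algebra of $c_F$ acts trivially on $\Lambda^kH$ and on $H^\perp/H$. So it lies in $\mathfrak{sl}(H)\ltimes(H\wedge H^\perp)$, which annihilates $\Delta_S$. Each $\chi\in\Delta_S$ therefore extends to a parallel spin tractor near $z$. Its kernel at $z$ is the preimage in $H^\perp$ of the kernel of $\chi$ in $S$. This proves (2), and it remains to prove (3).

\step1 Let $d=1$, and let $F$ be the formal solution given by Theorem \ref{nf}. By \eqref{F}, $\partial^{01}F_{11}=0$. On functions of degree zero, in the coordinates $(v_1,x,u^1)$ of $N$,
\[ \partial^{01}=-\tfrac12\la x,x\ra\,\partial_{v_1}+u^1\big(u^1\partial_{u^1}+x\,\partial_x\big). \]
This field has quadratic coefficients, so it annihilates each homogeneous part $P$ of the series $F_{11}$. It is tangent to the lines $t\mapsto(s-\frac t2\la y,y\ra,\,ty,\,t)$. Hence
\[ P(v_1,x,u^1)=P\Big(v_1+\frac{\la x,x\ra}{2u^1},\,0,\,0\Big). \]
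Since $m=n-2\geq1$, the right side is a polynomial only if it is constant. So $F_{11}$ is constant. In the relation $F_{11}u^1=-F_{01}u^0$ the function $u^0$ vanishes to second order, so $F_{11}=0$. Then $F_{ij}u^j=0$ gives $F=0$.

\step2 Let $d=0$ and let $n$ be odd. In the gauge of Lemma \ref{gauge}, $u=-\frac12\la x,x\ra$, the metric $g$ equals $\la dx,dx\ra$ at $x=0$, and $g_u$ is Ricci-flat. For $n=3$ it is flat, and we are done.

Let $n\geq5$ and suppose that the $(1,3)$-tensor $W$ has a nonzero leading Taylor term $W_j$ of degree $j$. On $\{u\neq0\}$, the Ricci-flat metrics $g_\epsilon=\epsilon^2\delta_\epsilon^*g_u$ converge smoothly on compact sets to $\la dy,dy\ra$, where $y=x/u$. Their curvature tensors $R_\epsilon=\delta_\epsilon^*W$ satisfy $\epsilon^{-j-2}R_\epsilon\to W_j$.

By the Bianchi identities, $\Delta_{g_\epsilon}R_\epsilon$ is quadratic in $R_\epsilon$. In the limit, the components of $W_j$ in the coordinates $y$ are therefore harmonic. They are homogeneous of degree $-j-4$. So a nonzero component has the form $P\la y,y\ra^{-s}$, with $s\geq1$ and $P$ a homogeneous polynomial not divisible by $\la y,y\ra$. Harmonicity means
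\[ \la y,y\ra\,\Delta P=2s\,(2\deg P+n-2s-2)\,P. \]
The last bracket is odd, so $\la y,y\ra$ divides $P$. This is a contradiction. Thus $W$ vanishes to infinite order, and so does $C$, which is a multiple of its divergence.

In the Riemannian case, Lemma \ref{ucp} gives $\Omega=0$ near $z$. Step 1 of its proof extends this to the connected leaf $M\setminus Z$.\qed
\end{pf}

The restrictions on $d$ and on the regularity in (3) cannot be dropped. For $d=0$ and even $n$, see \cite{kr}. The other cases are covered by the following examples.

\begin{Proposition}\label{ex}
For $2\leq d\leq\min(p,q)$ there is an infinite-dimensional family of analytic germs of signature $(p,q)$ which are not conformally flat and carry a twistor spinor with a $d$-dimensional zero set. For all $p,q\geq1$ there is a smooth metric carrying a twistor spinor which vanishes on a lightlike geodesic, such that the metric is not conformally flat in any neighborhood of a given zero.
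\end{Proposition}
\begin{pf}
The spinors in $\Delta_S$ with nontrivial kernel form a union of subspaces of real codimension $2^{[m/2]}$, parametrized by the lightlike lines of $S$. Since $m-2<2^{[m/2]}$, some $\chi$ has trivial kernel. By Theorem \ref{nf} and the proof of Theorem \ref{tw}(2), it suffices to find nonzero solutions of \eqref{F}.

For $d\geq2$ take
\[ F_{ij}\,du^idu^j=\phi\,(u^1du^2-u^2du^1)^2, \]
where $\phi$ is any analytic function of $(u,x,v_0,v_3,\dots,v_r)$ which is homogeneous of degree $-2$. This solves \eqref{F}. The family remains infinite-dimensional modulo $Q$.

For $d=1$ write $U=u^1/u^0$ and $y=x/u^0$. Let $\|\cdot\|$ be a Euclidean norm on $S$ with $|\la y,y\ra|\leq\|y\|^2$. Choose a smooth function $a$ supported in $[-1,1]$ with $a(0)\neq0$, and put
\[ F_{ij}\,du^idu^j=a(U)\,e^{-\|y\|^2}\,(du^1-U\,du^0)^2\qquad\text{on }\{u^0\neq0\}. \]
This solves \eqref{F}. On $N$ we have $(1+Uv_1)/u^0=-\frac12\la y,y\ra$. So $\|y\|^2\geq1/|u^0|$ whenever $|U|\leq1$ and $|v_1|\leq\frac12$. Near $z$, each derivative of $F$ is therefore bounded by a multiple of $|u^0|^{-s}e^{-1/|u^0|}$ for some $s$. Hence $F$ extends smoothly by zero across $\{u^0=0\}$. It is nonzero at the points with $u^1=v_1=0$ and $\la x,x\ra\neq0$, and these accumulate at $z$.\qed
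\end{pf}

In Lorentzian signature, Theorem \ref{tw}(2) needs no analyticity. Near a non-isolated zero, the Brinkmann metrics found in \cite{lei1} can therefore be taken to be pp-waves $2\,dU\,dV+|dy|^2+F_{11}(U,y)\,dU^2$ with flat screen. Proposition \ref{ex} shows that the flat open set in Frances' theorem need not be a neighborhood of the zero.

\section{Signature $(2,2)$}
It remains to treat $(n,k)=(4,3)$. Here $S=0$, $\Sigma=Z$ and $L=L^\perp$. We use the coordinates of case (II), and write $(v\wedge\kappa)\xi=\la\kappa,\xi\ra v-\la v,\xi\ra\kappa$.

Call $\omega_0\in\Omega^1(N_0,\mathfrak q)$ \textit{admissible} if it vanishes at $\xi_0$, is trace-free on $H$, and has curvature $\Omega_0=v\wedge\kappa$ for a $2$-form $\kappa$ with values in $v^\perp$. We pull $\omega_0$ back by $\pi$ and put
\[ \theta_0=d\xi+\omega_0\xi=\vartheta+\eta,\qquad \bg_0=\la\theta_0,\theta_0\ra, \]
where $\vartheta$ has values in $H$ and $\eta$ has values in $H^*$. A \textit{leaf density} is a local, nowhere vanishing density $w$ off $N_0$ whose differential is a combination of the $\eta^i$.

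\begin{Proposition}\label{split}
For $(n,k)=(4,3)$, the smooth germs $(c,\cH)$ at points of $Z$ are precisely those given by
\[ \bg=\bg_0+F_{ij}\,\eta^i\eta^j, \]
where $\omega_0$ is admissible, $F$ is smooth, symmetric and of degree zero, $F_{ij}u^j=0$, and $w^{-2}F_{ij}\eta^i\eta^j$ is divergence-free for $w^{-2}\bg_0$ for all leaf densities $w$. The distribution $L$ is the projection of $\ker\eta$. Locally, every projective structure on a surface occurs on $Z$.
\end{Proposition}
\begin{pf}
\step1 Let $\omega_0$ be admissible. We modify it so that its curvature kills $\xi$. On $N$ we have $\Omega_0\xi=\la\kappa,u\ra v$. Modulo $v$, the form $\vartheta$ consists of two independent combinations of $dv_1$ and $dv_2$. So there is a unique $H^*$-valued function $\lambda$ with $\la\lambda,v\ra=0$ such that the $H$-component of $\kappa$ equals $\la\lambda,\vartheta\ra\wedge\vartheta$ modulo $v$.

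Put $\omega_1=\la u,\vartheta\ra\,v\wedge\lambda$. It is trace-free on $H$ and $\omega_1\xi=0$. From $\la v,\eta\ra=-\la u,\vartheta\ra$ we get
\[ \omega_1\wedge\theta_0=\la u,\vartheta\ra\wedge\la\lambda,\vartheta\ra\,v=-\Omega_0\xi. \]
So $\nabla'=d+\omega_0+\omega_1$ satisfies $\nabla'\xi=\theta_0$ and $d^{\nabla'}\theta_0=0$.

\step2 As in Lemma \ref{basic}(3), $\ker\eta$ is integrable off $N_0$. Let $w$ be a leaf density and write $dw=\la\theta_0,h\ra$ with $h\in H$. On $\{|w|=1\}$, the form $\theta_0$ identifies the tangent bundle with $\{\xi,h\}^\perp$. The connection induced by $\nabla'$ on this bundle is metric and torsion-free, so it is the Levi-Civita connection of $w^{-2}\bg_0$. It preserves $L=H\cap\xi^\perp$, and $\Lambda^2L\cong\Lambda^3H$ as bundles with connection. Since $\nabla'$ is trace-free on $H$, the $2$-form
\[ \rho=w^{-3}\,\iota_{E_0}(\eta^0\wedge\eta^1\wedge\eta^2) \]
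is parallel for $w^{-2}\bg_0$.

By Walker's theorem \cite{wal}, this metric locally has the form of Lemma \ref{walker}, with no coordinates $y$. Adding $w^{-2}F_{ij}\eta^i\eta^j$ preserves that form and changes $f_\alpha dU^\alpha$ by the divergence of the added tensor. So the divergence vanishes if and only if $\rho$ is parallel for $w^{-2}\bg$. In that case the $f_\alpha$ depend only on $U$, and \eqref{riw} holds.

\step3 For data as in the statement, $\bg$ is nondegenerate near $z$ as in Theorem \ref{nf}(1). Step 2 and Lemma \ref{basic}(1) give a parallel bundle $\cH$ off $N_0$, which does not depend on $w$. Viewed as a map into a Grassmannian, it has bounded derivative. Since $N_0$ has codimension two, it extends continuously, and the equation of parallelism shows that the extension is smooth.

The limit of $L$ at $z$ along $\delta_t\xi$ depends on the direction of $u$, so $L$ does not extend to $z$. Hence $z\in\Sigma=Z$, and $Z=N_0$ near $z$.

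\step4 Conversely, let $(c,\cH)$ and $z\in Z$ be given. Use Lemma \ref{gauge} and put $\omega_0=\pi^*\omega$. Divide $\Omega_Au=0$ by $t^2$ along the curves $\delta_t\xi$ and let $t\to0$. This shows that $\Omega(Y,Y')\cH\subset\R X$ along $Z$, for all $Y,Y'\in TM$. So $W(\cdot,\cdot)TZ=0$, and by symmetry $W(TZ,\cdot)=0$. By \eqref{conn}, $\Omega_0$ has the form $v\wedge\kappa$. This is trace-free on $H$, so $\omega_0$ is trace-free by the radial gauge on $N_0$. Thus $\omega_0$ is admissible.

As in \eqref{Au} we have $Au=(\pi^*A)u$, so $\eta$ is also the $H^*$-component of $\theta$. Now repeat Steps 2 and 3 of the proof of Theorem \ref{nf} with $\Upsilon=\eta^0\wedge\eta^1\wedge\eta^2$. Here $\Omega\wedge\Upsilon=0$ by Lemma \ref{basic}(4), and \eqref{du0} is replaced by $\la v,\eta\ra=-\la u,\vartheta\ra$. We obtain $(\omega-\omega_0)\wedge\Upsilon=0$, and then $\bg=\bg_0+F_{ij}\eta^i\eta^j$ with $F_{ij}u^j=0$.

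By Lemma \ref{walker} and \eqref{riw}, the curvature of $\Lambda^3\cH\cong\Lambda^2L$ annihilates $L$, and hence $E$. By \eqref{star}, $\operatorname{tr}A=\pi^*\operatorname{tr}A=0$. So the argument of Step 2 applies to $\omega$ and shows that $\rho$ is parallel for $w^{-2}\bg$. This is the divergence condition.

\step5 The normal tractor connection of a projective surface, acting on $H$ and dually on $H^*$, is admissible in a radial gauge. Let $\Gamma^C_{AB}$ be a volume-preserving connection in the projective class. For $F=0$ the conformal structure is represented by the Patterson--Walker metric $2(dp_A-\Gamma^C_{AB}\,p_C\,dz^B)\,dz^A$, which is the example of \cite{hs,hsstz}. Here $Z=\{p=0\}$, and the connection induced on $Z$ is $\Gamma^C_{AB}$.\qed
\end{pf}

Step 4 shows that $\Lambda^3\cH$ is flat near $Z$, so each of these geometries locally carries a pure twistor spinor with zero set $Z$. By Step 5, the exceptions in Theorems \ref{main} and \ref{tw}(1) do occur.

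\end{document}
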